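# The Interior of Black Holes in Einstein-Aether Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the interior of the static, spherical, asymptotically flat solutions of Einstein-aether theory that have a regular spin-0 horizon, for all couplings with $0<c_{14}<2$, $c_{13}<1$ and $c_{123}>0$. The tilt of the aether obeys an exact oscillator equation whose stiffness grows inward. As a result no second spin-0 horizon occurs, and the solution continues to a curvature singularity at zero radius. A solution of positive mass always has a universal horizon. It has infinitely many if and only if the ratio of the spin-0 and spin-2 speeds exceeds an explicit threshold, which tends to $1/3$ at weak coupling. Near the singularity the tilt becomes periodic in $\ln r$, freezes at a nonzero value, or decays, depending on the couplings. We also prove that negative mass solutions with a regular spin-0 horizon exist, and find exactly the couplings that allow them. They never trap spin-2 waves.

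## 1 Introduction

Einstein-aether theory ("ae-theory") couples general relativity to a dynamical unit timelike vector $u^a$. It has spin-2, spin-1 and spin-0 waves, each with its own speed and its own horizon. Eling and Jacobson [1] found numerically that asymptotic flatness and regularity at the spin-0 horizon select a one-parameter family of static spherical black holes. Inside they saw oscillations and an apparent spacelike singularity. Their integration could not decide whether the oscillations go on forever, or whether the singularity lies at zero radius. They also asked whether a solution of negative mass can have a regular spin-0 horizon.

Later work extended the numerical solutions to wider ranges of couplings [2, 3] and revealed universal horizons, which trap signals of any speed [2, 4]. For a test aether on the Schwarzschild metric, Blas and Sibiryakov [4] proved that there is at least one universal horizon and reported numerical evidence for infinitely many; see also [5]. Exact black holes are known when the spin-0 speed is zero or infinite [6]. Regularity of the interior is a real issue, since on other backgrounds a test aether meets a second, singular spin-0 horizon [7]. We know of no earlier analytic treatment of the interior with backreaction at generic couplings.

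In this paper we classify these interiors and answer the questions above. No coupling is assumed small, and no numerical input enters the proofs. The classification applies to every regular solution. We prove existence, for both signs of the mass, only in the range where negative masses occur. For the other couplings we do not reconstruct the positive mass solutions found numerically.

Section 2 gives the definitions and results, and section 3 reduces the field equations. Section 4 treats the exterior and excludes inner spin-0 horizons. Section 5 describes the approach to the singularity, section 6 deals with negative mass, and section 7 discusses what remains open.

## 2 General properties of regular solutions

We use the couplings and signature of [1], with $c_{13}=c_1+c_3$ and so on. Throughout, $0<c_{14}<2$, $c_{13}<1$ and $c_{123}>0$. Define

$$\lambda=\frac{c_{123}}{1-c_{13}},\quad A=\frac{2-c_{14}}{c_{14}},\quad B=1+\frac2\lambda,\quad \delta=B-A,\quad \mu^2=A(A+1),\quad \nu^2=(B-1)(B+2),\tag{1}$$

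with $\mu,\nu>0$. Thus $A>0$, $B>1$, and $\nu^2-B^2=B-2$. The spin-2 speed is $s_2=(1-c_{13})^{-1/2}$, and the ratio $s=s_0/s_2$ of the spin-0 and spin-2 speeds satisfies $s^2=A/(B+2)$ [8].

A mode of speed $s_i$ propagates in the metric $g_{ab}+(s_i^2-1)u_au_b$. For stationary spherical fields we write the spin-2 metric as

$$(\theta^0)^2-(\theta^1)^2-r^2d\Omega^2,\qquad \theta^0=s_2u_adx^a=N\,dv+n\,d\rho,\qquad \theta^1=V\,dv+m\,d\rho .\tag{2}$$

All coefficients depend on $\rho$ alone, and a dot denotes $d/d\rho$. Only the combination $e=Nm-Vn$ of $n$ and $m$ is invariant under $v\to v+f(\rho)$. We choose $e=1$, so that $\rho$ is an affine parameter on radial null geodesics of nonzero Killing energy. The tilt of the aether is measured by

$$w=sN/V .\tag{3}$$

A horizon for speed $s_i$ lies where $|w|=s_0/s_i$. Spin-0 horizons are therefore at $|w|=1$, and universal horizons at $w=0$.

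We call a solution *regular* if it has the following two properties.

- It is asymptotically flat: $N=1-M/r+O(r^{-2})$, $V=O(r^{-2})$ and $\dot r\to1$, and the first two expansions may be differentiated once. We call $M$ the mass.
- It is smooth, with $\dot r>0$, on a neighborhood of $[\rho_0,\infty)$. Moreover $|V|<sN$ for $\rho>\rho_0$, and $V=sN>0$ at $\rho_0$.

These are the conditions imposed in [1–3]. The sign of $V$ at $\rho_0$ is a choice of time orientation.

The results involve the threshold

$$s_*=\frac13\left(2\sqrt{\frac{2}{2+3\lambda}}-1\right)\quad(\lambda\le2),\qquad s_*=\frac{\lambda-2}{\sqrt{8(\lambda+2)(3\lambda+2)}}\quad(\lambda\ge2).\tag{4}$$

It is always below $1/3$, and tends to $1/3$ as $\lambda\to0$. Let $\mathcal K$ denote the sectional curvature of the spin-0 metric in the plane tangent to the symmetry spheres.

**Theorem 1.** *A regular solution with $M>0$ continues smoothly down to $r=0$, with $\dot r>0$ and $|w|<1$ throughout the interior. At $r=0$ it has a curvature singularity, which is spacelike for the spin-0 metric, and for $g_{ab}$ if $s_0\ge1$. It has at least one universal horizon, and it has infinitely many if and only if $s>s_*$. As $r\to0$ there are three cases.*

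**(I)** *If $\lambda<2$ and $s>s_*$, then $w$ approaches a nonconstant periodic function of $\ln r$. The ratio of successive universal horizon radii tends to a constant in $(0,1)$. For some $\kappa>2(\nu-B)>0$, the function $r^{2+\kappa}\mathcal K$ approaches a positive periodic function of $\ln r$.*

**(II)** *If $\lambda<2$ and $s\le s_*$, there is exactly one universal horizon. Let $\vartheta\le1$ solve*

$$\nu(\vartheta+\vartheta^{-1})=2B+1-2/\delta .\tag{5}$$

*Then $w\to-\sqrt{1-\delta\vartheta/\nu}$, and $\mathcal K=r^{-2-\kappa+o(1)}$ with $\kappa=2(\nu/\vartheta-B)$.*

**(III)** *If $\lambda\ge2$, then $w\to0$, and $r=0$ lies at infinite affine parameter $\rho$. Also $r^2\mathcal K\to1+B^2/[A(2-B)]$, the limit being infinite for $\lambda=2$.*

**Theorem 2.** *A regular solution with $M\le0$ exists if and only if $\lambda<2$ and $s<s_*$. Any such solution has $M<0$ and continues to a curvature singularity at $r=0$, with neither a universal horizon nor a spin-2 horizon. For these couplings there is a regular solution of every nonzero mass.*

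In particular, a regular solution that traps all wave modes must have positive mass.

## 3 Einstein-aether theory

### 3.1 Metric redefinition and reduced action

Pass to the spin-2 metric by the field redefinition of [9], and drop the twist, which vanishes in spherical symmetry. As shown in [1], the Lagrangian becomes

$$-R-\tfrac12c_{14}F_{ab}F^{ab}-\lambda(\nabla_au^a)^2,\qquad F_{ab}=2\nabla_{[a}u_{b]} .$$

For the fields (2) we have $F_{ab}F^{ab}=-2\dot N^2/e^2$ and $\nabla_au^a=-(r^2V)^{\cdot}/(er^2)$. Up to a total derivative, the reduced Lagrangian is

$$2e+\frac1e\Big[2\dot r\,\big(r(N^2-V^2)\big)^{\cdot}+c_{14}r^2\dot N^2-\lambda r^{-2}\big((r^2V)^{\cdot}\big)^2\Big].\tag{6}$$

The ansatz is the general invariant one, so the Euler–Lagrange equations of (6) are equivalent to the field equations (symmetric criticality [10]). Set

$$x=\sqrt A\,rN,\quad y=\sqrt{B+2}\,rV,\quad p=\frac{\dot r}{r},\quad D=y^2-x^2,\quad X=\frac{\dot x+Apx}{\mu},\quad Y=\frac{\dot y+Bpy}{\nu}.$$

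Then $w=x/y$. Completing squares turns (6) into $2e+2e^{-1}(X^2-Y^2+p^2D)$.

### 3.2 Field equations and first integrals

Varying $x$, $y$, $e$ and $\ln r$, and then setting $e=1$, gives

$$\dot x=\mu X-Apx,\quad \dot X=p(AX-\mu px),\quad \dot y=\nu Y-Bpy,\quad \dot Y=p(BY-\nu py),\tag{7}$$

$$X^2-Y^2+p^2D=1,\tag{8}$$

$$Q\equiv\frac{A}{\mu}xX-\frac B\nu yY+\Pi=\text{const},\qquad \Pi\equiv pD .\tag{9}$$

Where $D\ne0$, (9) determines $p$ and the system is nonsingular. The constant $Q$ is the Smarr charge of [6]. By (7) and (8),

$$H=\frac{xX}{\mu}-\frac{yY}{\nu}\qquad\text{satisfies}\qquad \dot H=1 .$$

Hence $K_A=Q-AH$ and $K_B=Q-BH$ are linear in $\rho$, and

$$\Pi=K_A+\frac\delta\nu yY=K_B+\frac\delta\mu xX,\qquad \dot\Pi=-A+\delta(Y^2-p^2y^2).\tag{10}$$

Let $q=\ddot r/r=\dot p+p^2$. Differentiating (7) gives

$$\ddot x=-Aqx,\qquad \ddot y=(2p^2-Bq)y,\qquad (r^2\dot N)^{\cdot}=-(A+1)q\,r^2N .\tag{11}$$

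From $D\dot p=\dot\Pi-p\dot D$ we find

$$Dq=S-\alpha^2,\qquad S=\frac{(BY-\nu py)^2+2p^2y^2}{B},\qquad \alpha=\sqrt A\,X-\sqrt{A+1}\,px=\sqrt{\tfrac{A}{A+1}}\;r\dot N .\tag{12}$$

In terms of $\alpha$,

$$Q=\frac{x\alpha}{\sqrt{A+1}}+\frac{y(\nu py-BY)}{\nu}.\tag{13}$$

Evaluating this at infinity gives $Q=AM/(A+1)$.

We will also use the Riccati equations that follow from (7):

$$\Big(\frac Xx\Big)^{\cdot}=-\mu\frac{X^2}{x^2}+2Ap\frac Xx-\mu p^2,\qquad \Big(\frac Yy\Big)^{\cdot}=-\nu\frac{Y^2}{y^2}+2Bp\frac Yy-\nu p^2 .\tag{14}$$

With $\zeta=X/(px)$, $\chi=Y/(py)$ and $k=q/p^2$, they read

$$\dot\zeta=p\big[(2A+1-k)\zeta-\mu(1+\zeta^2)\big],\qquad \dot\chi=p\big[(2B+1-k)\chi-\nu(1+\chi^2)\big].\tag{15}$$

### 3.3 The oscillator equation

The central quantity is

$$\Lambda=\mu^2K_B^2-\nu^2K_A^2+\delta(Ay^2-Bx^2).\tag{16}$$

Using (7), (10) and $B\mu^2-A\nu^2=A(2-\delta B)$, we obtain

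$$\dot\Lambda=-2B\mu^2\Big(K_B+\frac\delta\mu xX\Big)+2A\nu^2\Big(K_A+\frac\delta\nu yY\Big)-2\delta AB\,\Pi=-4A\Pi .\tag{17}$$

Eliminating $K_A$ and $K_B$ by (10), and $X^2$ by (8), gives the first expression below. Substituting (12) into the second gives the same polynomial, so

$$\Lambda=[2-\delta(2A+1)]\Pi^2+2\delta\Pi(\nu yY-\mu xX)+\delta AD-\delta^2D(Y^2+p^2y^2)=D^2(2p^2-\delta q).\tag{18}$$

In particular, $\Lambda$ vanishes at a regular spin-0 horizon.

Let $J=y\dot x-x\dot y=y^2\dot w$. By (11),

$$\dot J=-xy\,(2p^2-\delta q).\tag{19}$$

Introduce the inward parameters $\sigma=\rho_0-\rho$ and $t$, with $dt=d\sigma/y^2$. Then $dw/dt=-J$, and (17)–(19) become

$$\frac{d^2w}{dt^2}=-\frac{\Lambda\,w}{(1-w^2)^2},\qquad \frac{d\Lambda}{d\sigma}=4A\Pi .\tag{20}$$

The tilt is thus an anharmonic oscillator, and its stiffness grows inward wherever $pD>0$.

To recover the other fields, put $\xi=yX$, $\eta=yY$ and $\psi=y^2p$. Then $\Pi=(1-w^2)\psi$ and

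$$H=\frac{w\xi}{\mu}-\frac\eta\nu,\qquad K_A=(1-w^2)\psi-\frac{\delta\eta}{\nu},\qquad J=\mu\xi-\nu w\eta+\delta w\psi,\tag{21}$$

$$y^2=(1-w^2)\psi^2+\xi^2-\eta^2,\qquad \frac{d\ln y}{dt}=B\psi-\nu\eta,\qquad \frac{d\ln r}{dt}=-\psi .\tag{22}$$

The linear system (21) for $(\xi,\eta,\psi)$ has determinant $-\Theta/(\mu\nu)$, where

$$\Theta(w)=\delta^2w^2+(1-w^2)(\mu^2-\nu^2w^2)=(\mu-\nu w^2)^2+[\delta^2-(\nu-\mu)^2]w^2 .\tag{23}$$

Substituting (21) and (22) verifies the two identities

$$\Theta\psi=\mu^2K_B-\nu^2w^2K_A+\delta wJ,\tag{24}$$

$$\Theta y^2=(1-w^2)J^2+\mu^2(K_B^2-\nu^2H^2)+\nu^2w^2(\mu^2H^2-K_A^2).\tag{25}$$

We will use the following consequences of Sturm comparison [11] for an equation $w_{tt}+fw=0$.

- On an infinite interval with $f\ge\text{const}>0$, every solution has infinitely many zeros.
- At a finite endpoint, let $T$ be the distance to it. There are infinitely many zeros if $\liminf T^2f>1/4$. A nonzero solution has only finitely many if $T^2f\le\frac14+\frac1{4\ln^2T}$ near the endpoint.

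Below, $c$ and $C$ denote positive constants that may depend on the solution.

## 4 Behavior outside and inside the spin-0 horizon

In this section the solution is regular and its mass is arbitrary.

### 4.1 The exterior

For $\rho>\rho_0$ we have $\Pi<0$, so $\Lambda>0$ by (17). By (18) and (19),

$$\Big(\frac{yJ}{x}\Big)^{\cdot}=-\frac{J^2}{x^2}-\frac{y^2\Lambda}{D^2}.\tag{26}$$

The function $yJ/x$ tends to zero at infinity. Also $y$ solves a linear equation and is nonzero at $\rho_0$, so it does not vanish on any interval. Hence $yJ>0$ on $[\rho_0,\infty)$, and both $y$ and $J$ are positive there. In particular $\dot w>0$ at the horizon, so $D>0$ just inside it.

By (7), $r^{-A}X$ and $r^{-B}Y$ decrease strictly outward, and they tend to zero. Therefore $X>0$ and $Y>0$ on $[\rho_0,\infty)$.

### 4.2 Absence of an inner spin-0 horizon

Let $(\rho_*,\rho_0)$ be the maximal interval on which the solution is smooth and $D>0$. On it $y>0$, so $Y$ stays positive by the same monotonicity.

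We first show that $p>0$ on this interval. As long as $p>0$, $\Lambda$ increases inward from zero. At a first zero of $p$, going inward, we would have $\dot p\ge0$ and $\Lambda=-\delta D^2\dot p>0$. This forces $\delta<0$ and $\dot p>0$. But then (10) gives $D\dot p=-A+\delta Y^2<0$, a contradiction.

Thus $\Lambda$ is positive and increases inward. Following Sonin's classical method for monotone coefficients, consider

$$E=\frac{J^2}{\Lambda}+\frac{w^2}{1-w^2}.$$

By (20),

$$\frac{dE}{d\sigma}=-\frac{4A\Pi J^2}{\Lambda^2}\le0,\qquad \frac{d(\Lambda E)}{d\sigma}=\frac{4A\Pi w^2}{1-w^2}\ge0 .\tag{27}$$

So the successive extrema of $|w|$ decrease. Below any interior radius we have

$$|w|\le\bar w<1,\qquad |J|\le C\sqrt\Lambda .$$

The solution therefore never returns to a spin-0 horizon, regular or singular.

We also obtain a continuation criterion: *$t$, $\xi$, $\eta$ and $\psi$ cannot all stay bounded as $\rho\to\rho_*$.* If they did, (22) would bound $\ln y$ and $\ln r$. The solution would stay in a compact subset of $\{D>0\}$ over a finite range of $\rho$, and would extend.

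### 4.3 Bounds in the interior

If $B>2$, then $\rho_*$ is finite. Indeed, by (14) the positive function $\varrho=Y/y$ obeys

$$\frac{d\varrho}{d\sigma}\ge\frac{B-2}{\nu}\varrho^2\qquad\text{and}\qquad\frac{d\varrho}{d\sigma}\ge2(\nu-B)p\varrho,\tag{28}$$

and the first inequality forces blow-up at finite $\sigma$.

**Lemma.** *Suppose $|\Theta(w)|\ge c$ near $\rho_*$. Then $\xi,\eta,\psi,J,y$ and $\sqrt\Lambda$ are $O(1+\sigma)$ there. If in addition $\rho_*$ is finite, then $t\to\infty$, $y\to0$, $w$ has infinitely many zeros, and $\Pi\ge c$ near $\rho_*$.*

*Proof.* By (21), $\xi$, $\eta$ and $\psi$ are $O(1+\sigma+\sqrt\Lambda)$. Then (20) gives $\sqrt\Lambda=O(1+\sigma)$, and (22) bounds $y$.

If $\rho_*$ is finite, the continuation criterion forces $t\to\infty$. Since $\int y^2dt=\int d\sigma$ is finite and $\ln y$ is Lipschitz in $t$, we get $y\to0$. Sturm comparison in (20) gives the zeros. Finally, (18) implies $\Lambda\le C\Pi+|\delta|Ay^2$, which bounds $\Pi$ below. ∎

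### 4.4 Slow couplings

Call the couplings *slow* if $\nu\ge\mu+\delta$, that is, if $\nu-B\ge\mu-A$. This requires $B>2$. We have

$$2(\mu-A)=1-\big(\sqrt{A+1}-\sqrt A\big)^2,\qquad 2(\nu-B)=1-\big(\sqrt{B+2}-\sqrt{B-1}\big)^2 .$$

So the condition is $3\sqrt A\le2\sqrt{B-1}-\sqrt{B+2}$, which is exactly $\lambda<2$ and $s\le s_*$. Strict inequality corresponds to $s<s_*$.

If the couplings are not slow, then $\Theta>0$ for $|w|<1$. This follows from the first form of (23) when $\nu\le\mu$, and from the second when $\nu>\mu$.

For the rest of this subsection the couplings are slow. The function $\sqrt{A(A+1)}-A$ is increasing and $\nu^2<B(B+1)$, so $\delta>0$. Use $\nu^2-\mu^2=\delta(A+B+1)-2$, and square the inequalities $\nu\ge\mu+\delta$ and $\nu-\delta\ge\mu$. This gives

$$\frac2\delta\le2A+1-2\mu<1,\qquad \frac2\delta\le2B+1-2\nu .\tag{29}$$

We record three consequences.

*Zeros of $\Theta$.* Substituting $w^2=1-\delta\vartheta/\nu$ turns $\Theta=0$ into (5). So both roots $w^2$ are real and less than $1$. Their product is $\mu^2/\nu^2$. The larger root, which belongs to $\vartheta\le1$, is therefore at least $\mu/\nu$.

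*Barriers.* Since $\Lambda>0$ away from the horizon, $k\le2/\delta$ everywhere by (18). For positive $\zeta$ and $\chi$, (15) and (29) give

$$\dot\zeta\ge-\mu p(\zeta-1)^2,\qquad \dot\chi\ge-\nu p(\chi-1)^2 .\tag{30}$$

If $\chi\ge1$ at some point, then $\chi\ge1$ at all larger $\rho$. This would give $\dot y\ge(\nu-B)py>0$, contradicting $y\to0$ at infinity. Hence

$$0<\chi<1\quad\text{everywhere}.\tag{31}$$

*Sign of $\alpha$.* We have $\nu^2-B(A+1)=\delta B-2>0$. Suppose $x\ge y>0$ and $Q\alpha\le0$. Then (13) gives $\alpha^2\le(A+1)(BY-\nu py)^2/\nu^2$, and so

$$S-\alpha^2\ge2p^2y^2/B .\tag{32}$$

At a regular horizon $S=\alpha^2$ by (12). Therefore $Q\alpha>0$ there.

## 5 Black holes with regular spin-0 horizons

We now prove Theorem 1, so $Q>0$ unless stated otherwise.

### 5.1 Persistent oscillations

In case (I), $\rho_*$ is finite and the Lemma applies. Thus $\psi\ge c$, and $r\to0$ exponentially in $t$. Since $y\to0$ and $\eta>0$, (22) gives $\eta\ge c$.

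The second inequality in (28) gives $y^2=\eta/\varrho\le Cr^{2(\nu-B)}$. So $y^2$ decays exponentially in $t$. It follows that $H$ and $\Lambda$ converge exponentially, to limits $H_*$ and $\Lambda_*>0$. By (27), $E$ has a limit, and this limit is positive because $\Lambda E$ does not decrease.

Equation (20) is therefore an exponentially small perturbation of the autonomous oscillator with $\Lambda=\Lambda_*$, on a compact annulus of periodic orbits. In action-angle variables the action converges exponentially. The angle then differs from a linear function of $t$ by an exponentially small amount. So $(w,J)$ converges exponentially to a nonconstant periodic solution, given explicitly by

$$w=w_m\sin\phi,\qquad dt=\sqrt{\frac{(1-w_m^2)(1-w_m^2\sin^2\phi)}{\Lambda_*}}\;d\phi .\tag{33}$$

The constants $\Lambda_*$ and $w_m$ follow from (16) and (25) on setting $y=0$. Up to scaling, the limit thus depends on the single number $H_*/Q$.

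By (21), $\eta$ and $\psi$ converge exponentially to positive periodic functions, with half the period of $w$. Integrating (22) shows that $\ln r$ and $\ln y$ are each a linear function of $t$, plus a periodic function, plus $o(1)$.

Consequently $w$ is asymptotically periodic in $\ln r$. The ratio of radii at successive zeros tends to $\exp(-\int\psi\,dt)$, where the integral is over half a period. For some constant $\kappa$, the function $r^{-\kappa}y^2$ approaches a positive periodic function. So does $r^\kappa p^2D=r^\kappa(1-w^2)\psi^2/y^2$.

Since $\varrho=\eta/y^2$, (14) identifies $\kappa$ with the average over $\ln r$ of

$$\nu(\chi+\chi^{-1})-2B,\qquad \chi=\eta/\psi .$$

At the zeros of the limiting $w$ we have $\eta^2-\psi^2=\xi^2=J^2/\mu^2>0$, so $\chi$ is not identically $1$. Hence $\kappa>2(\nu-B)$.

### 5.2 Frozen tilt

In case (II) the couplings are slow. The sign of $Q$ is used only in the last paragraph of this subsection.

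The zeros of $x$ are simple. Going inward, $\zeta$ tends to $+\infty$ as a zero is approached, and restarts from $-\infty$ behind it. By (30) it cannot then rise to $1$. So $w$ has at most one zero.

Sturm comparison now shows that $t$ has a finite limit $t_*$. By (20), $w$ is eventually monotone, so it has a limit $w_\infty$. Since $\rho_*$ is finite, the Lemma forces $\Theta(w_\infty)=0$. In particular $w_\infty\ne0$.

From (10),

$$\eta=\frac{\nu(\Pi-K_A)}{\delta},\qquad \xi=\frac{\mu(\Pi-K_B)}{\delta w},\qquad \frac{d\Pi}{dt}=Ay^2+\delta(\psi^2-\eta^2).\tag{34}$$

By (31), $\Pi$ is increasing, and by the continuation criterion it tends to infinity. Also $d\Pi/dt\le C\Pi^2$ near $t_*$, so $\Pi\ge c/(t_*-t)$. Hence $\int\psi\,dt$ diverges and $r\to0$.

Equations (34) give $\chi\to\nu(1-w_\infty^2)/\delta$. By (31) and section 4.4, this limit is the root $\vartheta\le1$ of (5), and $w_\infty^2\ge\mu/\nu$. They also give

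$$\zeta\to\frac{\mu\vartheta}{\nu w_\infty^2}\le1,\qquad \frac{y^2}{\psi^2}\to\frac{(1-w_\infty^2)\,\Theta(w_\infty)}{\delta^2w_\infty^2}=0 .\tag{35}$$

Therefore

$$\frac{d\ln\Pi}{d\ln r}\to-\nu(\vartheta^{-1}-\vartheta),\qquad \frac{d\ln y}{d\ln r}\to\nu\vartheta-B .$$

It follows that $p^2D=r^{-\kappa+o(1)}$ with $\kappa=2(\nu/\vartheta-B)$.

It remains to show that $w$ does vanish when $Q>0$. By section 4.4, $\dot N>0$ at the horizon. At an interior point with $N>0$ and $\dot N=0$ we have $q=S/D>0$, so $(r^2\dot N)^{\cdot}<0$ by (11). Thus $\dot N$ stays positive, going inward, for as long as $N$ does. If $N$ never vanished, we would have $\zeta>\sqrt{(A+1)/A}$ throughout, contradicting (35). So $w$ has exactly one zero, and $w_\infty<0$.

### 5.3 Decaying tilt

In case (III), $B\le2$, so $\nu\le B$ and the Lemma applies.

Suppose $\rho_*$ were finite. At a zero of $w$, (22) gives $\psi\le\eta+y$, and therefore

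$$Q=\psi-B\eta/\nu\le y .$$

The Lemma provides infinitely many such zeros, along which $y\to0$. This contradicts $Q>0$. So $\sigma\to\infty$, with $H=-\sigma+O(1)$, $K_A=A\sigma+O(1)$ and $K_B=B\sigma+O(1)$.

Next we show that $\Pi\ge c\sigma$ for large $\sigma$. If $\delta\ge0$, this follows from (10) and $\eta>0$. If $\delta<0$, then (18) gives $\Lambda\le C\sigma\Pi$, while (24) gives

$$\Theta\psi\ge A(2-\delta B)\sigma-C-C\sqrt\Lambda .$$

Together these imply $c\sigma\le\Pi+\sqrt{\sigma\Pi}$, which proves the claim. By (20) and the Lemma, $c\sigma^2\le\Lambda\le C\sigma^2$.

With $j=J/\sigma$, identity (25) becomes

$$\Theta\,y^2/\sigma^2=(1-w^2)j^2+\mu^2(2-B)+A\nu^2w^2+O(1/\sigma).\tag{36}$$

Suppose $E$ had a positive limit. Then $j^2+w^2\ge c$, and so $y^2\ge c\sigma^2$. With $\tau=\ln\sigma$, equations (20) and (27) give

$$\frac{dj}{d\tau}=-j+\frac{\Lambda w}{y^2(1-w^2)^2},\qquad \frac{dE}{d\tau}\le-cj^2 .\tag{37}$$

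Thus $j$ is square integrable and has bounded derivative, so $j\to0$. Then $w$ tends to a nonzero limit, and the first equation in (37) makes $j$ unbounded. This is a contradiction, so $E\to0$.

Hence $w\to0$ and $j\to0$. From (36), (24) and (20),

$$y^2/\sigma^2\to2-B,\qquad \psi/\sigma\to B,\qquad \Lambda/\sigma^2\to2AB .\tag{38}$$

So $\sigma p\to B/(2-B)$, which shows that $r\to0$. Also $p^2D\to B^2/(2-B)$. Both limits are infinite for $B=2$.

There is at least one universal horizon. Indeed $X/x$ is positive at $\rho_0$, and (14) gives $d(X/x)/d\sigma\ge(A/\mu)(X/x)^2$. So $x$ vanishes at a finite $\sigma$.

To count the zeros, let $T=\int_\sigma^\infty d\sigma'/y^2$ be the remaining range of $t$. For $B=2$, either $T$ is infinite or $T^2\Lambda\to\infty$, and in both cases there are infinitely many zeros. For $B<2$, (38) gives

$$T^2\Lambda\to\frac{2AB}{(2-B)^2}.$$

This exceeds $1/4$ exactly when $s>s_*$. Sturm comparison settles every case but equality.

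For equality, note that (16), (20) and (25) give a smooth autonomous system for $(w,j,1/\sigma)$ as functions of $\tau$. Its eigenvalues at the origin are $-1$ and the roots of $z^2+z+2AB/(2-B)^2$. All have negative real part, so the limits (38) are approached with error $O(\sigma^{-\epsilon})$ for some $\epsilon>0$. Then $T^2\Lambda/(1-w^2)^2=\frac14+O(T^\epsilon)$, and there are finitely many zeros.

### 5.4 Curvature singularity

For the metric of a mode with speed $s_i$, the sectional curvature tangent to the spheres is

$$\mathcal K_i=\frac1{r^2}\left[1+\frac{p^2y^2}{A}\left(\frac{s_0^2}{s_i^2}-w^2\right)\right].\tag{39}$$

In particular $\mathcal K=(1+p^2D/A)/r^2$, and the rates in Theorem 1 follow from the preceding subsections.

If $s_i\le s_0$, then $\mathcal K_i\ge\mathcal K\ge r^{-2}$, and the Killing vector is spacelike throughout the interior. The Riemann tensor is diagonal in the frame adapted to the Killing vector. The Kretschmann scalar is then a sum of squares, and is at least $4\mathcal K_i^2$.

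In all three cases $\Pi\ge c$ near $r=0$. The tortoise coordinate is bounded by a multiple of $\int r^2d\sigma/D=\int r\,dr/\Pi$, which converges. So $r=0$ is a spacelike boundary for every such metric. This includes $g_{ab}$ when $s_0\ge1$, and completes the proof of Theorem 1. ∎

## 6 Solutions of negative mass

### 6.1 Necessary conditions

Let a regular solution have $Q\le0$. We first show that $\alpha<0$ at the horizon.

At an exterior zero of $\alpha$ we have $q=S/D<0$, so $(r^2\dot N)^{\cdot}>0$. Thus if $\alpha\ge0$ at some exterior point, then $\alpha>0$ at all larger radii. By (13) we would have $BY>\nu py$ there, and so $\dot y>(1-2/B)py$. As $B>1$, this contradicts $y=O(1/r)$. Hence $\alpha<0$ outside. At the horizon $\alpha^2=S>0$, so $\alpha<0$ there too.

At the horizon put $P=py$, and consider the quadratic

$$\Phi(z)=\big(\sqrt A\,X-\sqrt{A+1}\,z\big)^2-\frac{(BY-\nu z)^2+2z^2}{B}.$$

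Its leading coefficient is $-\delta$. Also $\Phi(P)=0$ and $\Phi'(P)=-2J/y<0$. If $\delta\le0$, convexity gives $\Phi>0$ for all $z<P$. But $z=X\sqrt{A/(A+1)}$ is less than $P$, because $\alpha<0$, and $\Phi$ is negative there. So $\delta>0$.

By (8), $0<Y<X$ at the horizon. Therefore $(\sqrt{A+1}\,P-\sqrt A\,Y)^2>\alpha^2=S$. Expanding both sides gives

$$2(\nu-\mu)PY>\delta(P^2+Y^2)\ge2\delta PY .$$

Thus $\nu>\mu+\delta$, which means $\lambda<2$ and $s<s_*$. Section 4.4 now gives $Q\alpha>0$ at the horizon, so $M<0$.

By (31) and $\nu>B$, the second term in (13) is positive everywhere. Hence $x\alpha<0$ everywhere, and there is no universal horizon. Sections 5.2 and 5.4 still apply, so the solution reaches a curvature singularity at $r=0$.

Since $w>0$, $J$ increases inward from a positive value. So $w$ decreases monotonically to $w_\infty$, and

$$w^2>w_\infty^2\ge\frac\mu\nu>\frac{A}{B+2}=s^2 .$$

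There is therefore no spin-2 horizon.

### 6.2 Existence

Assume $\nu>\mu+\delta$, and fix a sign for $M$. We shoot inward from infinity.

*The family of solutions.* As functions of $\ln r$, the variables $(X,Y,px,py)$ obey an autonomous system on the surface (8). Flat space is the equilibrium $(\sqrt{A+1},0,\sqrt A,0)$, where $k$ vanishes to second order. The eigenvalues are $-1$, belonging to $\alpha$, and $1$ and $-2$, belonging to $(Y,py)$.

On the two-dimensional stable manifold, $\alpha=O(r^{-1})$ and $k=O(r^{-2})$. The linear equations for $(Y,py)$ then give $Y,py=O(r^{-2})$. So these orbits are asymptotically flat solutions.

The stable manifold contains the curve $y=0$ of static aether solutions [12]. It also contains the curve $M=0$, tangent to the eigenvalue $-2$. Choose a small arc that runs from the first curve to the second through points with $y>0$ and the chosen sign of $M$.

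*Three outcomes.* Follow each solution inward while $D<0$ and $\Lambda>0$. Then $k<2/\delta<1$, so

$$\frac{d(1/p)}{d\sigma}=k-1<\frac2\delta-1<0 .$$

Thus $p$ increases inward and the range of $\sigma$ is bounded. So $H$, $K_A$ and $K_B$ are bounded.

For a solution with $y\ne0$, (26) gives $J>0$, and $J$ increases inward by (20). We may therefore use the decreasing function $w>1$ as the independent variable. Since $\Theta>0$ for $w\ge1$, (21) gives $|\xi|+|\eta|+|\psi|\le CJ$. Hence

$$\left|\frac{d\ln y}{dw}\right|\le C,\qquad 0\le\frac{d\Lambda}{dw}\le C(w-1),\qquad \frac{dJ^2}{dw}=-\frac{2\Lambda w}{(w^2-1)^2}.\tag{40}$$

The constants are locally uniform along the arc, away from its static end. All variables stay bounded while $w$ stays away from $1$. So exactly one of the following occurs:

(a) $\Lambda$ reaches zero at a point with $D<0$;

(b) $w\to1$ and $\Lambda$ has a positive limit;

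(c) $w\to1$ and $\Lambda\to0$.

Outcome (a) is open, because $\dot\Lambda\ne0$ at the zero. Outcome (b) is open by the uniform bound on $d\Lambda/dw$.

In outcome (c), (40) gives $\Lambda\le C(w-1)^2$, so $J$ has a finite positive limit. Then $x,y,X,Y,p$ all converge, with $y>0$ and $p>0$ in the limit. By (18), $q$ is bounded, so $S=\alpha^2$ at the limit point.

*The ends of the arc.* For the static solution, $k=(\sqrt A\,\zeta-\sqrt{A+1})^2$, and (15) becomes

$$\frac{d\zeta}{d\ln r}=(\zeta^2-1)(\mu-A\zeta).$$

If $M>0$, then $\zeta>\mu/A$, and $\zeta$ and $k$ increase inward without bound. If $M<0$, then $\zeta$ decreases inward to $1$, and $k\to2A+1-2\mu$, which exceeds $2/\delta$ by the strict form of (29). In both cases $k$ reaches $2/\delta$, which is outcome (a).

For $M=0$, inequality (32) holds everywhere. It excludes (c). It also gives $q<0$, hence $\Lambda>0$ by (18), which excludes (a). So this end has outcome (b).

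The arc is connected, so some interior point of it has outcome (c).

*Smoothness at the horizon.* Consider the system (7) together with $\dot p=(S-\alpha^2)/D-p^2$, and multiply its vector field by $D$. The result is polynomial. Near our limit point it has the three-dimensional manifold of equilibria $\{D=0,\ S=\alpha^2\}$. At that point

$$\dot D=-2J,\qquad \partial_p(S-\alpha^2)=2J .$$

So the two transverse eigenvalues are $-2J$ and $2J$.

An orbit that converges to a normally hyperbolic manifold of equilibria lies on the stable manifold of its limit point [13]. Here that stable manifold is an analytic curve. It is transverse to $D=0$, and $\dot D$ is analytic and nonzero along it near the equilibrium. It therefore continues the solution analytically in $\rho$ across the horizon. Equations (8) and (9) persist by analyticity.

We have obtained a regular solution of each sign of mass. Rescaling lengths gives every nonzero mass, and this completes the proof of Theorem 2. ∎

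## 7 Discussion

Regularity at the outer spin-0 horizon is enough to make an ae-theory black hole smooth all the way to $r=0$. For positive mass, $w$ falls monotonically from infinity to zero outside the first universal horizon, so every mode of finite speed is trapped.

The observationally allowed couplings have $s\gtrsim1$ and $\lambda\lesssim0.1$ [14], and belong to case (I). So do the solutions tabulated in [1], for which $\lambda<2$ and $s^2=1-c_1\ge0.3$. The oscillations seen there never stop, and their amplitude does not tend to zero. For $c_1=0.3$ we have $2(\nu-B)\approx0.65$, so the Kretschmann scalar grows at least as fast as $r^{-5.3}$. This is consistent with the logarithmic slope reported in [1], which alternates between about $-6$ and $-4.5$.

The infinite sequence of universal horizons suggested in [4] is present exactly above the threshold (4). Below it, for $\lambda<2$, the positive mass solutions of section 6.2 have only one. The same couplings admit negative mass solutions with a regular spin-0 horizon, whose singularity is not hidden from gravitational waves.

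We have not determined the number $H_*/Q$ that fixes the limiting oscillation (33), and we have not addressed uniqueness or stability. We also have not treated $c_{123}<0$, or exteriors in which the area radius is not monotonic. It would be interesting to know whether the log-periodic interior is produced in gravitational collapse, and what becomes of it under rotation.

## References

[1] C. Eling and T. Jacobson, Black holes in Einstein-aether theory, Class. Quantum Grav. 23 (2006) 5643, gr-qc/0604088.

[2] E. Barausse, T. Jacobson and T. P. Sotiriou, Black holes in Einstein-aether and Hořava-Lifshitz gravity, Phys. Rev. D 83 (2011) 124043, arXiv:1104.2889.

[3] C. Zhang, X. Zhao, K. Lin, S. Zhang, W. Zhao and A. Wang, Spherically symmetric static black holes in Einstein-aether theory, arXiv:2004.06155.

[4] D. Blas and S. Sibiryakov, Hořava gravity vs. thermodynamics: the black hole case, arXiv:1110.2195.

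[5] M. Kidnew, A. Kovachik and S. Sibiryakov, Black hole sensitivity in Einstein-æther theory, arXiv:2610.00503.

[6] P. Berglund, J. Bhattacharyya and D. Mattingly, Mechanics of universal horizons, arXiv:1202.4497.

[7] N. Franchini, M. Saravani and T. P. Sotiriou, Black hole horizons at the extremal limit in Lorentz-violating gravity, arXiv:1707.09283.

[8] T. Jacobson and D. Mattingly, Einstein-aether waves, Phys. Rev. D 70 (2004) 024003.

[9] B. Z. Foster, Metric redefinitions in Einstein-aether theory, Phys. Rev. D 72 (2005) 044017.

[10] M. E. Fels and C. G. Torre, The principle of symmetric criticality in general relativity, Class. Quantum Grav. 19 (2002) 641.

[11] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), chapter XI.

[12] C. Eling and T. Jacobson, Spherical solutions in Einstein-aether theory: static aether and stars, gr-qc/0603058.

[13] N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979) 53.

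[14] J. Oost, S. Mukohyama and A. Wang, Constraints on Einstein-aether theory after GW170817, Phys. Rev. D 97 (2018) 124023.
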